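\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde L}
\newcommand{\tT}{\widetilde T}
\newcommand{\hL}{\widehat L}
\newcommand{\bU}{\overline U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{General gradings on semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure of all gradings on finite-dimensional complex semisimple Lie algebras is determined, with no group or semigroup assumed to index the components. Any such graded algebra is an iterated semidirect product of graded-simple subalgebras, and on each of these the grading is a coarsening of a fine group-grading on a loop algebra. There are finitely many fine gradings, up to equivalence, if and only if no simple ideal contains copies of two other simple ideals.
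\end{abstract}

\maketitle

\section{Introduction}

For Patera and Zassenhaus \cite{PZ}, a grading on a Lie algebra is any decomposition into a direct sum of subspaces such that the bracket of two of them lies in one of them. They asked for the fine gradings, and asserted that on a simple Lie algebra these come from maximal diagonalizable groups of automorphisms. Their argument relied on embedding the set of components in a semigroup. Elduque showed that this is not always possible \cite{Eld06,Eld09}, not even for simple algebras \cite{Eld21}, and the assertion on fine gradings was restated as a conjecture in \cite{PPS}. The classification achieved since then (see \cite{EK,Yu}) concerns group-gradings.

C\'ordova-Mart\'{\i}nez and Elduque \cite{CE} carried that classification over to semisimple algebras. A group-graded semisimple algebra is a direct sum of graded-simple ideals, and these are loop algebras in the sense of \cite{ABFP}. For general gradings, they observed that a fine grading on a direct sum of graded ideals is a product of fine gradings \cite[Proposition 5.1]{CE}. This leaves two questions: what are the graded-simple pieces, and how are they put together? They need not be put together as a direct sum of ideals. For the usual basis $E,H,F$ of $\frsl_2$, the six lines spanned by
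\begin{equation}\label{eq:six}
(E,E),\ (H,H),\ (F,F),\ (0,E),\ (0,H),\ (0,F)
\end{equation}
form a fine grading on $\frsl_2\times\frsl_2$ for which only one of the simple ideals is graded.

The aim of this paper is to answer both questions for an arbitrary finite-dimensional complex semisimple Lie algebra $L$.
\begin{itemize}
\item A fine grading for which $L$ is graded-simple is a group-grading. Hence it is one of the gradings on loop algebras classified in \cite{CE} (Theorem \ref{th:gs}).
\item For any grading, $L$ is an iterated semidirect product of graded subalgebras which are graded-simple. Each component is a sum of components of fine group-gradings on these subalgebras (Theorem \ref{th:structure}).
\item All fine gradings on $L$ are products of group-gradings if and only if no simple ideal embeds in another one (Corollary \ref{co:products}).
\item There are finitely many fine gradings on $L$, up to equivalence, if and only if no simple ideal contains copies of two other simple ideals (Theorem \ref{th:finite}).
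\end{itemize}
Thus $\frsl_2\times\frsl_2$ has exactly eight fine gradings, while $\frsl_2\times\frsl_2\times\frsl_2$ has a continuous family of them. In the finite case all fine gradings are obtained by one construction. In the infinite case we give their structure, but no list. The conjecture in \cite{PPS} is not assumed: it is the case of the first statement in which $L$ is simple.

Several of our tools are familiar for group-gradings. These are the semisimplicity of homogeneous elements \cite{Hes}, the root system of a fine or almost fine grading \cite{Eld15,EK25}, and the coordinatization of root-graded Lie algebras and Lie tori \cite{BM,BZ,Yos}. Here they must be obtained before any group is available.

\smallskip

Section 2 contains the background on gradings and on homogeneous elements, and Section 3 shows that a fine graded-simple grading is compatible with the Killing form. In Section 4 a loop algebra is attached to a homogeneous element, and its root spaces are split into lines. These lines are embedded in a group in Section 5, and this is used in Section 6 to settle the graded-simple case. The final Section 7 deals with arbitrary gradings.

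\section{Background on gradings}

All Lie algebras are finite-dimensional over $\CC$, and $\kappa$ denotes the Killing form.

\subsection{Gradings}

\begin{df}
A \emph{grading} on a Lie algebra $L$ is a set $\Gamma$ of nonzero subspaces, the \emph{components}, whose direct sum is $L$ and such that the bracket of any two lies in one of them. It is a \emph{group-grading} if there is an injective map $\deg$ from $\Gamma$ to an abelian group with $\deg A+\deg B=\deg D$ whenever $0\ne[A,B]\subseteq D$.
\end{df}

The elements of the components, including $0$, are \emph{homogeneous}. A subspace is \emph{graded} if it is spanned by homogeneous elements, and its components are then its nonzero intersections with those of $\Gamma$. Refinements, equivalences, products and graded-simple algebras are defined as in \cite{CE}. A grading is \emph{fine} if it has no proper refinement among all gradings. A linear map is \emph{monomial} if it takes homogeneous elements to homogeneous elements.

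The following facts will be used without comment.
\begin{itemize}
\item If three homogeneous elements add up to $0$, they lie in one component.
\item A vector space is not a finite union of proper closed subsets. Hence a monomial map takes each component into a component, and the same holds for bilinear maps.
\item A refinement of a graded-simple grading is graded-simple.
\item If $L$ is semisimple and graded-simple, a nonzero homogeneous element has nonzero projection on every simple ideal.
\end{itemize}

\begin{lemma}\label{le:roots}
Let $\Phi$ be an irreducible root system and $h$ a nonzero linear form on its span. Join two roots in $\Phi^1=\{\alpha\in\Phi: h(\alpha)\ne0\}$ if their difference is a root. Then $\Phi^1$ is a spanning set, so $\Phi$ is not contained in a union of two hyperplanes. Either $\Phi^1$ is connected, or it has two connected components $\pm\Psi$ and $h$ is constant on $\Psi$.
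\end{lemma}

\begin{proof}
Let $\Psi$ be a connected component. A root in $\Phi^1$ lies in $\pm\Psi$ or is orthogonal to $\Psi$, and the reflections in roots outside $\Phi^1$ preserve $\Psi$. Hence the span of $\Psi$ is invariant under the Weyl group, so it is the whole space, and $\Phi^1=\Psi\cup-\Psi$. If $\alpha,\beta\in\Psi$ and $\alpha-\beta\in\Phi^1$, then both $\pm(\alpha-\beta)$ lie in $\Psi$. So if $\Psi\ne-\Psi$, $h$ is constant along edges.
\end{proof}

For an $\frsl_2$-triple $(e,h,f)$ acting on a finite-dimensional space, put $n_e=\exp(e)\exp(-f)\exp(e)$. Recall that $e$ is injective on the vectors of negative weight, and that $f$ is determined by $e$ and $h$.

\begin{lemma}\label{le:chains}
Let $(e,h,f)$ act on $V=\bigoplus V_i$, with $h$ scalar on each $V_i$. Assume that $e$ takes each $V_i$ into some $V_j$, and never takes two of them nontrivially into the same $V_j$. Then $f$ takes each $V_j$ into some $V_i$, and $0\ne eV_i\subseteq V_j$ implies $0\ne fV_j\subseteq V_i$. If the $V_i$ are lines, then $n_e$ permutes them, and $n_eV_i=e^kV_i$ if $V_i$ has weight $-k\le0$.
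\end{lemma}

\begin{proof}
The map $e$ arranges the $V_i$ in chains, with distinct weights along each chain. The projections onto the spans of the chains commute with $e$ and $h$, hence with $f$. So these spans are submodules.
\end{proof}

\subsection{Homogeneous elements}
From now until the end of Section 6, $(L,\Gamma)$ is semisimple and graded-simple. Let $x$ be homogeneous and not nilpotent, with semisimple part $x_s$. Put $d=\ad x_s$, $L^0=\ker d$ and $L^1=dL$, and write $v=v^0+v^1$ accordingly.

\begin{lemma}\label{le:fitting}
The subspaces $L^0$ and $L^1$ are graded, and $L=L^1+[L^1,L^1]$. The maps $d$ and $\ad x$ induce the same permutation $\sigma$ of the components of $L^1$.
\end{lemma}

\begin{proof}
Let $\tau=\ad x$. For large $N$, $L^1=\tau^NL$ is graded and $\tau$ permutes its components, say with order $M$. The ideal $L^1+[L^1,L^1]$ is graded, so it is $L$. The unipotent part of $\tau|_{L^1}$ is a polynomial in $\tau^M$, so $d$ induces the same permutation as $\tau$. Also, $d=d(\tau|_{L^1})^{-N}\tau^N$ is monomial on $L$.

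The space $L^0$ is spanned by the elements $[y,y']^0\neq0$ with $y,y'\in L^1$ homogeneous. Put $f_i=[d^iy,d^{-i}y']$. Then $f_i^0=(-1)^i[y,y']^0\ne0$, and $f_i+f_{i+1}=d[d^iy,d^{-i-1}y']$ is homogeneous. So all the $f_i$ lie in one component. In terms of eigenvectors of $d$,
\begin{equation}\label{eq:fi}
f_i=\sum_{a,b}(a/b)^i[y_a,y'_b].
\end{equation}
The part with $a/b=-1$, namely $[y,y']^0$, is thus a linear combination of the $f_i$, and it is homogeneous.
\end{proof}

\begin{lemma}\label{le:product}
Let $C,C'$ be components of $L^1$ such that $Z=\{(i,j):[\sigma^iC,\sigma^jC']^1=0\}$ is not all of $\ZZ^2$. Then $Z$ has density at most $1/3$, and there is a component $C*C'$ of $L^1$ with
\[
[\sigma^iC,\sigma^jC']^1\subseteq\sigma^{i+j}(C*C')\quad\text{for all $i,j$.}
\]
\end{lemma}

\begin{proof}
Let $y\in C$ and $y'\in C'$ be eigenvectors of $d^M$ such that $g(i,j)=[d^iy,d^jy']^1$ is not identically zero. Its projection on the eigenspace of $c\ne0$ is $\sum_{a+b=c}a^ib^j[y_a,y'_b]$. Here $|a|$ and $|b|$ are fixed, so there are at most two terms. If there are two, $(a,b)$ and $(a',b')$, then $1$, $a'/a$ and $b'/b$ are distinct. Hence $g$ vanishes at no more than one vertex of each triangle $\{(i,j),(i+1,j),(i,j+1)\}$. This gives the bound on the density.

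The support of $g$ is the complement of an independent set in the triangular lattice, so it is connected. As $dg(i,j)=g(i+1,j)+g(i,j+1)$, there is a component $E$ with $g(i,j)\in\sigma^{i+j}E$ for all $i,j$. The supports for two choices of $(y,y')$ meet, so $E$ does not depend on the choice.
\end{proof}

\begin{proposition}\label{pr:order}
All cycles of $\sigma$ have the same length, called the \emph{order} of $x$.
\end{proposition}

\begin{proof}
Let $k$ be the least length and let $I$ be the sum of the components fixed by $\sigma^k$. Then $[L^0,I]\subseteq I$, and $[L^1,I]^1\subseteq I$ by Lemma \ref{le:product}. So $I$ is a sum of root spaces for a Cartan subalgebra in $L^0$. By graded-simplicity $I$ meets each simple ideal $K$. By Lemma \ref{le:roots}, either $I\supseteq K\cap L^1$, or $K\cap L^1$ is the sum of two eigenspaces $K_{\pm\lambda}$ of $d$, and $I\cap K=K_\lambda$.

If the second case occurs, then $(y,y',y'')\mapsto[[y,y']^0,y'']$ induces a nonzero map $I\times L^1/I\times L^1/I\to L^1/I$. Take a nonzero value $p$ on homogeneous arguments. Replacing $y$ by $d^ky$ changes $p$ into $(-d)^kp$. So $\sigma^k$ fixes a component outside $I$, a contradiction.
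\end{proof}

\section{The Killing form}

Until the end of Section 6, $\Gamma$ is also assumed to be fine. A semisimple automorphism or derivation that preserves every component then acts on each by a scalar, because its eigenspaces refine $\Gamma$. Let $Q$ be the group of these automorphisms, $T\subseteq L$ its Lie algebra, and $L=\bigoplus L_\lambda$ the weight space decomposition for $T$. For a weight $\lambda$ of a torus, $t_\lambda$ is the element dual to it under $\kappa$. For semisimple $x$, $\bar x$ is the element that acts by $\bar\lambda$ on the $\lambda$-eigenspace of $\ad x$.

\begin{proposition}\label{pr:ss}
The homogeneous elements of $L_0$ are semisimple. Those of order $1$ lie in $T$, and the others are orthogonal to $T$. A component $A\subseteq L_\lambda$, $\lambda\ne0$, has dimension one. It is paired by $\kappa$ with just one component $A^*$, and $[A,A^*]=\CC t_\lambda$.
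\end{proposition}

\begin{proof}
Let $x\in L_0$ be homogeneous and not nilpotent. If it has order $1$, then $x_s\in T$. Otherwise $\ad x\ad t$ has trace $0$ for all $t\in T$.

Suppose some homogeneous $x\in L_0$ is not semisimple. Then $\ad x$ is nilpotent and nonzero on the centralizer of $x_s$ in $L_0$, which is graded and reductive. The image of its last nonzero power is graded and consists of nilpotent elements. So some component $C\subseteq L_0$ contains a nilpotent $n\ne0$. By the Jacobson--Morozov theorem, $2n=\sum_j[w_j,n]$ with homogeneous $w_j\in L_0$, and we may discard the terms that are not nonzero elements of $C$. Thus the homogeneous elements of $L_0$ that preserve $C$, which form a set closed under brackets, span a space that is not nil on $C$. By the Engel--Jacobson theorem \cite[Chapter II]{Jac}, one of them, $w$, is not nilpotent on $C$. Then $w$ has order $1$, so $w_s\in T$ annihilates $C$, a contradiction.

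Now let $e\in L_\lambda$ and $f\in L_{-\lambda}$ be homogeneous with $\kappa(e,f)\ne0$. Then $[e,f]$ is not orthogonal to $T$, so $[e,f]=\kappa(e,f)t_\lambda$. Up to scalars this is an $\frsl_2$-triple, so each of $\CC e$ and $\CC f$ determines the other.
\end{proof}

\begin{proposition}\label{pr:dual}
Let $A,B,D$ denote components of $\Gamma$.
\begin{enumerate}
\item Each $A$ is paired by $\kappa$ with just one component $A^*$. If $x\in A\subseteq L_0$, then $\bar x\in A^*$.
\item (Cancellation) If $0\ne[A,B]\subseteq D$, then $A$ and $D$ determine $B$.
\item If $0\ne[A,B]\subseteq D$, then $0\ne[A^*,D]\subseteq B$.
\item $[A,A^*]\subseteq T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\ne x\in L_0$ be homogeneous. Taking successive centralizers of homogeneous elements of $L_0$, we obtain a Cartan subalgebra $H$ containing $T$ and $x$, with $H$ and $[H,L]$ graded (Lemma \ref{le:fitting}). Functions on the set of roots act on $[H,L]$. Those that preserve all its components form an algebra, whose minimal idempotents partition the roots into sets $O$. The sum $V_O$ of the corresponding root spaces is graded.

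If $h\in H$ is homogeneous, some power of it lies in this algebra, so $h|_O$ is zero or nowhere zero. Let $B_O$ be the group generated, modulo constants, by the nonzero restrictions $h|_O$. By minimality of $O$, this abelian group acts simply transitively on the components of $V_O$. Hence its elements are linearly independent functions, and they span all functions on $O$, since they separate points. So the components of $V_O$ are lines. Each $b\ne1$ in $B_O$ has trace $\sum_{\alpha\in O}b(\alpha)=0$, and we normalize $|b|=1$.

\emph{Claim: homogeneous $h,h'\in H$ whose restrictions to some $O$ are nonzero and proportional lie in the same component.}

If $V_O\subseteq L_0$, take a homogeneous $0\ne y\in V_O$. It is semisimple and $\CC[y,h]=\CC[y,h']\ne0$, so Lemma \ref{le:fitting} applies.

Otherwise call $O$ \emph{isotropic}. Let $e$ span a component in $V_O$ and let $f$ span its dual. Since $\kappa(be,f)=0$ for $b\neq1$, the number $\kappa(e_\alpha,f_{-\alpha})$ does not depend on $\alpha\in O$. So the projection of $[be,f]$ on $H$ is a nonzero multiple of $u_b=\sum_{\alpha\in O}b(\alpha)t_\alpha$, which is therefore homogeneous. For the Hermitian form $\kappa(h,\bar h')$, a homogeneous $h$ fails to be orthogonal to $u_b$ exactly when $h|_O\in\CC^\times b$. Hence the nonzero $u_b$ lie in distinct components. By Fourier inversion they are, up to nonzero scalars, the homogeneous parts of each $t_\alpha$, $\alpha\in O$. The elements $u_b$ of all isotropic sets span $H$ (Lemma \ref{le:roots}), so it suffices to show that two nonorthogonal ones, $u$ from $O$ and $u'$ from $O'$, lie in the same component.

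Suppose they do not. The restrictions of $u$ and $u'$ are nonzero and proportional, both on $O$ and on $O'$. So $t_\alpha$, $\alpha\in O$, has no part in the component of $u'$, and symmetrically. Choose nonorthogonal $\alpha\in O$ and $\beta\in O'$. They are not proportional, so some $\alpha\pm\beta$ is a root, say in $O''$, and multiples of $u$ and $u'$ are homogeneous parts of $t_{\alpha\pm\beta}$. The span $H''$ of the $t_\delta$, $\delta\in O''$, is the projection of $[V_{O''},L]$ on $H$. So it is graded and contains $u$ and $u'$. Take $c$ such that $a=u-cu'$ vanishes on $O$, and homogeneous $y\in V_O$, $y'\in V_{\pm O'}$ such that $[y,y']$ has a nonzero projection $y''$ on $V_{O''}$. Then $[a,y'']$ is the projection of $[y,[a,y']]$, so it is homogeneous. Therefore $u$ and $u'$ are proportional on $O''$. As $H''$ acts faithfully on $V_{O''}$, they are proportional, a contradiction. The claim is proved.

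On each $O$, $\bar x$ is zero or a multiple of $(x|_O)^{-1}$. By the claim, at most one homogeneous part of $\bar x$ is nonzero on $O$. By Lemma \ref{le:roots}, applied to a simple ideal, $\bar x$ is homogeneous. If $h\in H$ is homogeneous and $\kappa(x,h)=\sum\alpha(x)\alpha(h)\ne0$, then $h$ and $\bar x$ are nonzero and proportional on some $O$, so they lie in the same component. Thus $x$ is paired with just one component, and (1) follows.

Now $0\ne[A,B]\subseteq D$ means $\kappa([A,B],D^*)\ne0$, which gives (2). For (3), use Lemma \ref{le:chains} if $A\not\subseteq L_0$. If $x\in A\subseteq L_0$ has order $m$, use that $\ad\bar x\ad x$ is a polynomial in $(\ad x)^m$ with the same kernel. Finally, if $A\subseteq L_0$ and $0\ne[A,A^*]\subseteq D$, then $0\ne[D^*,A]\subseteq A$. So an element of order $1$ acts nontrivially on $L_0$, which is absurd.
\end{proof}

\section{Loop algebras}

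\subsection{Frames}

\begin{df}
Let $M$ be a semisimple Lie algebra generated by its nonzero weight spaces $M_\alpha$, $\alpha\in\Phi$, for the Lie algebra $\mathfrak t$ of a torus of automorphisms. A \emph{frame} is a decomposition of each $M_\alpha$ into a direct sum of one-dimensional subspaces, its \emph{lines}, such that:
\begin{itemize}
\item[(F1)] each line $e$ is paired by $\kappa$ with just one line $e^*$, and $[e,e^*]\subseteq\mathfrak t$;
\item[(F2)] the bracket of two lines whose weights are not opposite is $0$ or a line.
\end{itemize}
\end{df}

We write $\Delta_\alpha$ for the set of lines of weight $\alpha$, and use one letter for a line and for a vector spanning it. Each line gives an $\frsl_2$-triple $(e,\alpha^\vee,e^*)$, so $\Phi$ is a root system, possibly nonreduced. By (F1) and (F2), $\ad e$ never takes two lines onto the same line. So Lemma \ref{le:chains} applies to all $\alpha$-strings that avoid $0$. In particular,
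\begin{equation}\label{eq:back}
[e^*,[e,u]]=u\quad\text{if $[e,u]\ne0$ and the weights of $e,u$ are not proportional.}
\end{equation}
If $\Phi$ is irreducible of rank $\ge2$, each line is therefore a bracket of two lines whose weights are not proportional to its own. It follows that in this case each $n_e$ permutes all the lines.

\subsection{The loop algebra of a homogeneous element}
Fix a component $S\subseteq L_0$ and $x\in S\setminus T$, of order $m>1$. Keep the notation of Section 2, and let $\zeta$ be a primitive $m$th root of unity. Consider
\[
\tL=L\otimes\CC[z]/(z^m-1),\qquad\tilde x=xz^{-1},
\]
and the automorphism $\gamma$ of $\tL$ given by $z\mapsto\zeta z$, whose fixed subalgebra is $L$. For $\lambda\ne0$, the map
\[
y\mapsto y[\lambda]=\sum_{i=0}^{m-1}\lambda^{-i}(d^iy)z^{-i}
\]
is an isomorphism from the graded subspace $\ker(d^m-\lambda^m)$ onto the $\lambda$-eigenspace of $\ad\tilde x$. The image of its intersection with a component $C$ of $L^1$ is denoted by $C[\lambda]$ and called a \emph{cell}. We have $z\,y[\lambda]=\lambda^{-1}(dy)[\lambda]$ and $\gamma(y[\lambda])=y[\zeta\lambda]$. The Killing form pairs $C[\lambda]$ with $C^*[-\lambda]$ and with no other cell, and $(\sigma C)^*=\sigma^{-1}C^*$. Moreover,
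\begin{align}
[y[\lambda],y'[\mu]]&=\Bigl(\sum_{i=0}^{m-1}(\mu/\lambda)^i[d^iy,d^{-i}y']\Bigr)[\lambda+\mu]\qquad(\lambda+\mu\ne0),\label{eq:br1}\\
[y[\lambda],y'[-\lambda]]&=\sum_{k=0}^{m-1}w_kz^{-k},\qquad w_k=m\lambda^{-k}[d^ky,y']^0.\label{eq:br0}
\end{align}
By Lemma \ref{le:product}, for $\lambda+\mu\neq0$ the bracket $[C[\lambda],C'[\mu]]$ is $0$ or lies in $(C*C')[\lambda+\mu]$. Also,
\begin{equation}\label{eq:inverse}
C^**(C*C')=C'\quad\text{whenever the left side is defined.}
\end{equation}
Indeed, with $E=C*C'$, the bound on densities gives $(i,j)$ such that $[\sigma^iC,\sigma^jC']^1$ and $[\sigma^{-i}C^*,\sigma^{i+j}E]^1$ are both nonzero, and Proposition \ref{pr:dual}(3) applies.

Let $\tT$ be the subalgebra of the elements of $\tL$ that centralize $\tilde x$ and preserve every cell. It contains $T$, $\tilde x$ and $\bar xz$.

\begin{lemma}\label{le:torus}
$\tT$ is the Lie algebra of a torus. It is spanned by elements $az^{-k}$ with $a\in L_0$ homogeneous, and it contains $[C[\lambda],C^*[-\lambda]]$ for every cell.
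\end{lemma}

\begin{proof}
The subalgebra $\tT$ is algebraic and $\gamma$-invariant. So $\tT=\bigoplus\mathfrak s_kz^{-k}$, where $\mathfrak s_k$ consists of the $a\in L^0$ with $[a,C]\subseteq\sigma^kC$ for all $C$. By cancellation $\mathfrak s_k$ is graded. It lies in $L_0$, and $\mathfrak s_0=T$. Thus $T$ is central in $\tT$ and $\gamma$ has no fixed points in $\tT/T$, so $\tT$ is solvable \cite{BoM}. Its derived algebra consists of nilpotent elements and is spanned by elements $az^{-k}$ with $a\in L_0$ homogeneous. These are semisimple, so it is $0$.

Let $w$ be the element \eqref{eq:br0} for $y\in C$ and $y'\in C^*$, and let $v$ lie in a cell $C'[\mu]$. If $\zeta^j\lambda\ne\pm\mu$, the Jacobi identity and \eqref{eq:inverse} give $[\gamma^jw,v]\in C'[\mu]$. Let $\phi(k)$ be the class of $[w_kz^{-k},v]$ modulo $C'[\mu]$. Its Fourier transform is supported on at most two points, which then differ by $m/2$. So $\phi(k)=\zeta^{jk}(p+(-1)^kq)$ for some $j,p,q$, with $q=0$ if $m$ is odd. Now $w_0\in T$. Also $\kappa([\sigma C,C^*],\bar x)=\kappa(C,C^*)\ne0$, whence
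\begin{equation}\label{eq:inS}
[\sigma C,C^*]\subseteq S
\end{equation}
and $w_1\in S$. Therefore $\phi(0)=\phi(1)=0$, so $\phi=0$ and $w\in\tT$.
\end{proof}

Call a nonzero weight $\alpha$ of $\tT$, or a line of that weight, \emph{free} if $\alpha(\tilde x)\ne0$, and \emph{null} otherwise.

\begin{theorem}\label{th:frame}
There is a $\gamma$-invariant frame on $(\tL,\tT)$ whose free lines are the weight spaces of $\tT$ in the cells. Moreover:
\begin{itemize}
\item[(G1)] $\tL_0$ is spanned by eigenvectors of $\gamma$ that take lines into lines.
\item[(G2)] If $e,u$ are free lines of opposite weights, the parts of $[e,u]$ in the eigenspaces of $\gamma$ take free lines into lines.
\item[(G3)] Let $e\in\Delta_\alpha$. If $\gamma^j\alpha=\alpha$, then $\gamma^j$ fixes the line $e$. Otherwise $[\gamma^je,e^*]=0$, and hence $(\gamma^j\alpha,\alpha)\le0$.
\end{itemize}
\end{theorem}

\begin{proof}
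By Lemma \ref{le:torus}, nonorthogonal weight vectors in two cells give an $\frsl_2$-triple with a coroot. So the weight spaces in the cells have dimension one and satisfy (F1), and (F2) holds if all three weights are free.

Let $\delta$ be null. Let $N_\delta$ be the set of elements of $\tL_\delta$ that take free lines into free lines, and let $B_\delta$ be the set of brackets of weight $\delta$ of vectors in free lines. The set $B_\delta$ spans $\tL_\delta$. So does $N_\delta$, because it contains the $\delta$-part of $az^k$ for any homogeneous $a\in L^0$. Suppose $y=[e,u]\in B_\delta$ and $y'\in N_{-\delta}$ are not orthogonal. Then $[y',e]$ spans $u^*$ and $[y',u]$ spans $e^*$, so $[y,y']\in\tT$ by the Jacobi identity. Thus each of $\CC y$ and $\CC y'$ determines the other. Up to scalars, $B_\delta$ and $N_{-\delta}$ are therefore dual bases. Lemma \ref{le:chains}, for $y'$ acting on the free lines, gives $y\in N_\delta$. So $B_\delta$ and $N_\delta$ define the same lines, which we take as the null lines.

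This proves (F1), and (F2) except for two null lines. Consider null lines $e,u,v$, of weights $\alpha,\beta,\eta$, with $\kappa([e,u],v)\neq0$. We must show that any two determine the third. Let $\eta$ be a longest of the three weights, so that $\langle\alpha,\eta^\vee\rangle=\langle\beta,\eta^\vee\rangle=-1$. Each irreducible component of $\Phi$ contains free roots, so these three do not lie in one of type $G_2$. Hence $\ad v$ is a multiple of $n_v$ on $\tL_\alpha$ and on $\tL_\beta$. Now $n_v$ permutes the free lines, and hence their brackets. So $v$ and either of $e,u$ determine the other. Since $\ad e$ is injective on $\tL_\eta$, $e$ and $u$ then determine $v$.

The centralizer of the $\mathfrak s_k$ in $L$ is graded, so $\tL_0$ is spanned by elements $az^k$ with $a$ homogeneous. They take cells into cells, and $\delta$-parts of elements $bz^l$, with $b\in L^0$ homogeneous, to elements of the same kind. This is (G1), and (G2) follows from \eqref{eq:br0}.

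If $e$ is free and $\gamma^j\ne1$, then $\gamma^j\alpha\ne\alpha$. The sum in \eqref{eq:br1} that gives $[\gamma^je,e^*]$ lies in $T\cap L^1=0$, by Proposition \ref{pr:dual}(4). If $e$ is null, all the lines $\gamma^je$ are spanned by weight parts of one element $az^k$, with $a$ homogeneous. This gives the first assertion in (G3). By cancellation, $az^k$ induces an injective partial map on the set of cells. The $\gamma^je$ act along this map, and $e^*$ acts along its inverse. Hence $[\gamma^je,e^*]\subseteq\tT$, and this bracket is $0$ if its weight is not.
\end{proof}

The algebra $\tL$ is the direct sum of the ideals generated by the irreducible components of $\Phi$, say $r$ of them. The sum of a $\gamma$-orbit of these ideals contains a nonzero homogeneous element $y=\frac1m\sum_j\gamma^j(y[\lambda])$ of $L$, so there is only one orbit. Let $\hL$ be one of the ideals. Projection identifies $L$ with the fixed subalgebra of $\gamma^r$ in $\hL$, and $(\hL,\gamma^r)$ inherits a frame satisfying (G1)--(G3). The rank of its root system will be called the \emph{rank of $x$}.

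If $L$ is simple, then $\hL=\tL$. Indeed, for a line $y[\lambda]$ the elements $y,dy,\dots,d^{m-1}y$ are linearly independent, so $y[\lambda]$ has nonzero projection on all $m$ simple ideals of $\tL$.

\section{Universal groups}

In this section $x$ has rank $\ge2$ and we work in $\hL$. We write $\Phi$ for its irreducible root system, $X$ for the root lattice, $\gamma$ for $\gamma^r$, and $m$ for the order of this automorphism. Free roots have orbits of length $m$.

Let $U$ be the abelian group generated by the lines, with relations $e+e^*=0$, and $e+u=[e,u]$ whenever this bracket is a line. By the Jacobi identity and \eqref{eq:back}, a bracket of lines $e,u$ of opposite weights acts on the sum of all lines with degree $e+u$. Since $\hL_0$ is spanned by these brackets and acts faithfully, $\hL$ is $U$-graded.

\begin{theorem}\label{th:separate}
Distinct lines of the same weight have distinct images in $\bU=U/(1-\gamma)U$.
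\end{theorem}

\subsection{Coordinates}
A root is \emph{short} if it has minimal length. \emph{Type $B$} means $B_n$ or $BC_n$, $n\ge2$. A root or line is \emph{regular} unless it is short and the type is $B$.

Choose a line for each simple root. By Serre's theorem, these lines and their duals generate a simple Lie algebra, whose root spaces are lines, the \emph{base lines}. Through this algebra the Weyl group $W$ acts on the set of lines. The stabilizer of $\alpha$ is generated by reflections in roots orthogonal to $\alpha$, so it acts trivially on $\Delta_\alpha$ (Lemma \ref{le:chains}). We use $W$ to identify all the sets $\Delta_\alpha$, $\alpha$ short, with one set $Y$.

If $u\in\Delta_\mu$ is regular, there is a short $\alpha$ with $\langle\alpha,\mu^\vee\rangle=-1$. The bijection $v\mapsto[u,v]=n_uv$ from $\Delta_\alpha$ to $\Delta_{\alpha+\mu}$ is then a permutation $\pi(u)$ of $Y$. Distinct lines in $\Delta_\mu$ give distinct permutations, as $\ad v$ is injective on $\hL_\mu$. Except in type $A_n$, the stabilizer of $\mu$ in $W$ is transitive on these roots $\alpha$, so $\pi(u)$ does not depend on $\alpha$.

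\begin{lemma}\label{le:triple}
Let the type be $A_n$ or $G_2$, let $\mu$ be short, and let $w=[u,e^*]$ with $u,e\in\Delta_\mu$.
\begin{enumerate}
\item If $v\in\Delta_\alpha$ and $\langle\alpha,\mu^\vee\rangle=-1$, then $[w,v]$ spans the line $n_en_uv$.
\item $w$ takes lines of weight $\pm\mu$ into lines.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As vectors, $n_ew=-w$ and $[e,w]=-2u$. For each $v'\in\Delta_\alpha$ we have $[e,v']=c(v')n_ev'$, where $c(v')$ is $1$ or $-2$ according as its chain has length $2$ or $4$. Write $[w,v]=\sum v_i$ with the $v_i$ in distinct lines. Then
\[
-2[u,v]=[e,[w,v]]-[w,[e,v]]=\sum\bigl(c(v_i)+c(v)\bigr)n_ev_i,
\]
and no coefficient vanishes. So there is exactly one term.

(2) Using $W$ and symmetry, we may assume that $\mu$ is free and consider $v\in\Delta_\mu$. Put $v_j=[\gamma^jw,v]$. By (G2), $\sum_j\theta^jv_j$ lies in a line for each $m$th root of unity $\theta$. By (G3), the roots $\gamma^j\mu$ make no acute angles. If $\gamma^j\mu\perp\mu$, then $v_j=0$.

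Suppose $-\mu$ is not in the orbit. Then $\langle\mu,\gamma^j\mu^\vee\rangle=-1$ for at most two values $\pm j$, and for these $v_j$ spans a line by (1). If $v_0$ had a part in any other line, that part would occur in every sum, forcing $v_j=0$ for $j\ne0$. So either $v_0$ lies in a line, or it lies in the span of two distinct lines $v_{\pm j}$. In the second case $\theta^j$ takes at least three values, and the coefficient of each of the two lines vanishes for at most one of them, a contradiction.

Suppose now that $\gamma'\mu=-\mu$, where necessarily $\gamma'=\gamma^{m/2}$. The rest of the orbit is orthogonal to $\mu$. For $e_1,e_2,e_3\in\Delta_\mu$ put $p_2=[[e_1,\gamma'e_2],e_3]$, which is symmetric in $e_1$ and $e_3$, and define $p_1$ and $p_3$ similarly. By the above, each of the six vectors $p_i\pm p_j$ lies in a line. The root system $D_3$ is not contained in two hyperplanes, so only one line occurs in $p_1,p_2,p_3$.
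\end{proof}

In type $B$, the \emph{blocks} are the classes of short lines under the equivalence relation generated by taking brackets with regular lines. If $[y,y']$ is a line $u$, with $y,y'$ short, then $[u^*,y']=y^*$. This applies to $y\in\Delta_{\eps_1}$ and $y'=[y,u']$, for $u'\in\Delta_{\eps_2-\eps_1}$. So blocks are closed under $*$, and lines in different blocks commute unless their weights are opposite.

\begin{lemma}\label{le:Lambda}
In all types the permutations $\pi(u)$ are well defined and generate an abelian group $\Lambda$, which acts freely on $Y$. Also $\pi(u^*)=\pi(u)^{-1}$, and $\pi([u,u'])=\pi(u)\pi(u')$ if $u$, $u'$ and $[u,u']$ are regular lines.
\end{lemma}

\begin{proof}
If the weights $\mu,\mu'$ of $u,u'$ are orthogonal, then $n_u$ and $n_{u'}$ commute on lines. So $\pi(u)$ and $\pi(u')$ commute if, in addition, some short $\alpha$ has $\langle\alpha,\mu^\vee\rangle=\langle\alpha,\mu'^\vee\rangle=-1$. Such configurations exist:
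\begin{itemize}
\item[(a)] with $\mu,\mu'$ short, in types $C_n$ ($n\ge3$), $D_n$, $E_n$ and $F_4$;
\item[(b)] with $\mu$ short and $\mu'$ long, in types $C_n$ ($n\geq3$), $F_4$ and $G_2$;
\item[(c)] with $\mu,\mu'=\eps_1\pm\eps_2$, in type $B$.
\end{itemize}

Assume the type is not $B$, and fix short roots with $\mu+\alpha+\beta=0$. An element of $W$ permutes them cyclically. The bracket on $\Delta_\mu\times\Delta_\alpha$ is a product on $Y$, with the base line as unit. In the types in (a), it is commutative and its translations commute, so $Y$ is an abelian group. In types $A_n$ and $G_2$, apply the derivation $w$ of Lemma \ref{le:triple}, with $e$ the base line, to $[v,v']$, for $v\in\Delta_\alpha$ and $v'\in\Delta_\beta$. This gives $(uv)v'=v(v'u)$, so $Y$ is again an abelian group. In particular, the two orbits of pairs $(\mu,\alpha)$ in type $A_n$ give the same $\pi$. By (b), long lines act as translations too. Thus $\Lambda$ is the group of translations of $Y$.

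The formula for $\pi(u^*)$ is clear. The last assertion says that $\pi(u_1)\pi(u_2)\pi(u_3)=1$ if $\kappa([u_1,u_2],u_3)\ne0$. If one of the weights $\mu_i$ is short, then two are, and this follows from what has been proved. Otherwise the $\mu_i$ are the sides of a triangle whose vertices are short roots. Up to $W$, the vertices are $\eps_1,\eps_2,\eps_3$ (types $B$, $F_4$, $G_2$) or $\eps_1,-\eps_1,\eps_2$ (type $BC_n$). The Jacobi identity for $u_1$, $u_2$ and a line at a vertex gives the result.

In type $B$, lines of weight $\pm2\eps_i$ are brackets of lines of weights $\pm\eps_i\pm\eps_j$. So the latter generate $\Lambda$, which is abelian by (c), and its orbits are the blocks. Let $y,y'\in\Delta_{\eps_1}$ lie in different blocks. Then $[y',y^*]$ takes $y$ onto $y'$ and commutes with the lines of weights $\pm\eps_i\pm\eps_j$. Hence $y$ and $y'$ have the same stabilizer in $\Lambda$. So all stabilizers coincide, and they are trivial.
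\end{proof}

It follows that \emph{distinct lines of the same weight are distinct in $U$}. Outside type $B$, $\pi$ itself defines a homomorphism on $U$. In type $B$, choose $y_b\in Y$ in each orbit $b$ and write $y_b^*=\lambda_by_b$. Adjoin to $\Lambda$, written additively, elements $d_b$ with $2d_b=-\lambda_b$. Then $\lambda y_b\mapsto\lambda+d_b$ is injective on $Y$ and, together with $\pi$, respects the relations of $U$.

\subsection{Proof of Theorem \ref{th:separate}}
Let $U_0$ be the subgroup generated by the differences of lines of equal weight. The quotient $U/U_0$ is generated by the simple roots, so it is $X$. Let $U_1\subseteq U_0$ be generated by the differences of regular lines of equal weight.

Let $e,e'\in\Delta_\mu$ and $t=e'-e$. As $[\hL_0,e]=\hL_\mu$, some element $a$ as in (G1) takes $e$ onto $e'$. Let $a_t$ be its part of degree $t$. Then $\gamma a_t$ is a multiple of $a_{\gamma t}$, and $a$ takes lines into lines. Hence:
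\begin{equation}\label{eq:disjoint}
\text{if $\gamma t\ne t$, each line is annihilated by $a_t$ or by $\gamma a_t$.}
\end{equation}

\emph{Step 1: $\gamma$ fixes $U_1$.} Let $\mu$ be regular and suppose $\gamma t\ne t$. Put $a'=\gamma a_t$, so that $[a',e]=0$. Let $v\in\Delta_\beta$ with $(\beta,\mu)<0$ and $\beta\ne-\mu$. Since $[e',v]\ne0$, $a_t$ acts nontrivially on $v$ or on $[e,v]$. But $a'$ acts nontrivially on both or on neither, so it annihilates $v$. Thus $a'$ annihilates $\hL_\beta$ and, by duality, $\hL_{-\beta}$. Take $\beta$ with $\langle\beta,\mu^\vee\rangle=-1$. Then $\ad v$ commutes with $a'$ and embeds $\hL_\mu$ in $\hL_{\mu+\beta}$, so $a'$ annihilates $\hL_{\pm\mu}$ too. The weight spaces not orthogonal to $\mu$ generate $\hL$, by \eqref{eq:back} and Lemma \ref{le:roots}. So $a'=0$, a contradiction.

\emph{Step 2: $(1-\gamma)U_0$ contains no difference of distinct lines.} By Step 1 we may assume the type is $B$. Sending each short line to its block and each regular line to $0$ defines a homomorphism $\rho$ from $U$ to the $\FF_2$-space with the blocks as basis. The group $U_0/U_1$ is generated by the differences $y_b-y_c$, whose doubles lie in $U_1$. So $\rho$ identifies it with the space of vectors of even support.

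Suppose $e$ and $e'$ lie in different blocks $b$ and $c$. Then $a_t$ annihilates all regular lines, since $\rho(t)\ne0$. It acts nontrivially on $e$ and on $e'^*$, and hence on all lines in $b$ and $c$. By \eqref{eq:disjoint}, $\gamma t=t$ unless $\{b,c\}$ and $\{\gamma b,\gamma c\}$ are disjoint. If $\gamma$ fixes some block, it therefore fixes $U_0$.

Otherwise take $c=\gamma b$. We see that $\gamma$ swaps the blocks in pairs, and that it fixes any $t\in U_0$ with $\rho(t)$ invariant. Hence $\rho$ is injective on $(1-\gamma)U_0$. The vectors in its image have supports of size divisible by $4$, while a difference of lines gives size $0$ or $2$. The assertion follows.

\emph{Step 3: $(1-\gamma)U\cap U_0=(1-\gamma)U_0$.} It suffices to lift each $\gamma$-invariant $v\in X$ to an invariant element of $U$. By (G3), the sum $s$ of the roots in an orbit has such a lift. If $v\neq0$, write it as a sum of as few roots as possible. These make no obtuse angles, so
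\begin{equation}\label{eq:minuscule}
\text{for each $0\ne v\in X$ there is a root $\alpha$ with $\langle v,\alpha^\vee\rangle\ge2$.}
\end{equation}
If the orbit of $\alpha$ has length $l$, then $(v,s)\ge l|\alpha|^2$, while $|s|^2\le l|\alpha|^2$ by (G3). So $|v-s|<|v|$, and we conclude by induction. \qed

\smallskip

The components of the $\bU$-grading on $\hL$ are $\gamma$-invariant, so $L$ is $\bU$-graded. If $y[\lambda]$ is a line in $\hL$, then $y$ has the same degree as this line. These elements $y$ and their brackets span $L$ and are homogeneous for $\Gamma$. So the characters of $\bU$ preserve the components of $\Gamma$, and act as elements of $Q$. Thus \emph{the $\bU$-degree of a component of $\Gamma$ is defined, and it depends only on its $Q$-weight}.

\section{Fine gradings on graded-simple algebras}

\begin{theorem}\label{th:gs}
Let $\Gamma$ be a fine grading on a semisimple Lie algebra $L$ such that $(L,\Gamma)$ is graded-simple. Then $\Gamma$ is a group-grading. Hence $(L,\Gamma)$ is equivalent to a loop algebra of a simple Lie algebra with a fine group-grading, as in \cite[Corollary 5.8]{CE}.
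\end{theorem}

The elements of rank one require an elementary remark. Let $x$ be a semisimple element of a simple Lie algebra, with eigenvalues among $0,\pm1,\pm2$. Put $V_k(x)=\ker((\ad x)^2-k^2)$, assume $V_1(x)\ne0$, and let $q_x=\exp(\pi i\ad x)$.

\begin{lemma}\label{le:sl2}
Let $y\in V_k(x)$, $k\ne0$, be such that $[[x,y],y]$ is a nonzero multiple of $x$. Then $x$ and $y$ generate a copy of $\frsl_2$, and an inner automorphism swaps $\CC x$ and $\CC y$. If $k=1$ and $V_2(x)\ne0$, then $\ad y$ is injective on $V_2(x)$, and $(\ad y)^2V_0(x)$ has nonzero projection on $V_2(x)$.
\end{lemma}

\begin{proof}
The parts of $y$ of eigenvalues $\pm k$ form, up to scalars, an $\frsl_2$-triple with $2x/k$. Everything follows from the representation theory of $\frsl_2$.
\end{proof}

In this situation $y$ is always scaled to be conjugate to $x$, so that $x\in V_k(y)$.

\subsection{Simple algebras}
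Let $L$ be simple. We show that each component is a whole weight space for $Q$, writing weights additively. Call a component $S$ \emph{thin} if $T=0$, $\dim S=1$ and $S^*=S$. Its nonzero elements are called thin too.

If $T=0$ and $S^*=S$, then $S$ is abelian and any $0\neq x\in S$ has order $2$, with $\tT=Sz$. Conversely, if $x\in S$ has rank one, then $T=0$, $\bar x\in\CC x$ and $S^*=S$. So $x$ has rank one if and only if it is thin.

A thin $x$ can be scaled as above. Then $q_x\in Q$, and the components of $V_1(x)$ and $V_2(x)$ have dimension one. By \eqref{eq:inS}, Lemma \ref{le:sl2} applies to any $0\ne y\in V_k(x)$ lying in a self-dual component. Then $q_y\in Q$, and $q_yx=-x$ if $k=1$.

\begin{lemma}\label{le:fixed}
The fixed subalgebra $L^Q$ equals $T$.
\end{lemma}

\begin{proof}
Let $x\in L^Q\setminus T$ be homogeneous. In its loop algebra, the distinct lines $y[\lambda]$ and $(dy)[\lambda]$ have the same weight, and $y$ and $dy$ have the same $Q$-weight. By Theorem \ref{th:separate}, $x$ must be thin. Take a homogeneous $0\ne y\in V_1(x)$. Its component is not self-dual, since otherwise $q_yx=-x$. So $y$ has rank $\ge2$, and we pass to the loop algebra of $y$.

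There $e=x[\lambda]$ is a line, for some $\lambda$, and $e^*=x[-\lambda]$. So $m=2k$, and the weight $\alpha$ of $e$ satisfies $\gamma^k\alpha=-\alpha$. By (G3), the roots $\alpha_i=\gamma^i\alpha$, $0\le i<k$, are pairwise orthogonal. As $e$ is $0$ in $\bU$, $\alpha\in(1-\gamma)X$. Since $T=0$, the map $1-\gamma$ is injective, so $\frac12\sum\alpha_i\in X$. By \eqref{eq:minuscule} and Bessel's inequality, some root $\delta$ satisfies
\[
4\le\sum_i\langle\alpha_i,\delta^\vee\rangle\le\sum_i\langle\alpha_i,\delta^\vee\rangle\langle\delta,\alpha_i^\vee\rangle\le4.
\]
Hence $\delta=\frac12\sum_{i\in I}\alpha_i$, where $|I|$ divides $4$. All the vectors $\delta'=\frac12\sum_{i\in I}\pm\alpha_i$ are roots, and we may assume $0\in I$. A power of $\gamma$ fixing $\delta'$ has odd order and acts freely on $I$, so it is trivial. If two elements of $I$ differ by $j\not\equiv k/2\pmod k$, then $(\delta',\gamma^j\delta')$ is a nonzero function of the signs with mean $0$. It then takes a positive value, against (G3). So $I=\{0\}$ or $I=\{0,k/2\}$, and $\alpha=\delta-\gamma^j\delta$ for $j=k$ or $j=k/2$.

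For $u\in\Delta_\delta$, the line $[e,\gamma^ju]$ has the same weight and $\bU$-degree as $u$, so it equals $u$. Then $[\gamma^ju,u^*]\ne0$, contradicting (G3).
\end{proof}

\begin{lemma}\label{le:nonthin}
A component that is not thin is a whole weight space for $Q$.
\end{lemma}

\begin{proof}
Two components contained in $T=L^Q$ act nontrivially on a common component (Lemma \ref{le:roots}), so they coincide by cancellation. If distinct components $A,B\subseteq L_\lambda$, $\lambda\ne0$, had the same $Q$-weight, then $[B,A^*]\ne0$ would lie in $T$ and be orthogonal to $T$.

Finally, let $x\in S\subseteq L_0$ have rank $\ge2$, and let $g$ be its $Q$-weight. Denote the $Q$-weight spaces by $L_{(g)}$. The subalgebra $\bigoplus_kL_{(kg)}z^{-k}$ contains $\tT$, and it is abelian by the first argument in Lemma \ref{le:torus}. A homogeneous $0\ne x'\in L_{(g)}$ acts nontrivially on some line $y[\lambda]$. The element $x'z^{-1}$ preserves its weight and $\bU$-degree, and hence the line. So $[x',y]$ and $[x,y]$ lie in the same component, and $x'\in S$ by cancellation.
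\end{proof}

In particular, a component whose $Q$-weight has order $2$ is self-dual.

\begin{lemma}
Distinct thin components have distinct $Q$-weights.
\end{lemma}

\begin{proof}
Suppose $\CC x\ne\CC x'$ are thin with the same weight. Then $[x,x']\in L^Q=0$. If $y\in V_k(x)$, $k\neq0$, is homogeneous and $[x',y]\ne0$, then $y'=[x,[x',y]]\ne0$ has the same weight as $y$. By cancellation it lies in another component. By Lemma \ref{le:nonthin},
\begin{equation}\label{eq:thin}
\text{any such $y$ and $y'$ are thin.}
\end{equation}
Since $V_1(x)$ generates $L$, we can fix such a $y$ in $V_1(x)$. From $q_yx=-x$ we get $q_yx'=-x'$. So $y\in V_1(x')$, and $x'$ is conjugate to $x$.

\emph{Case 1: $V_2(x)\ne0$.} As $(\ad y)^2$ preserves components, Lemma \ref{le:sl2} gives a component $D$ that meets $V_0(x)$ and contains some $0\ne y_2\in V_2(x)$. It is not thin, so $[x',y_2]=0$. Then $[y_2,y]\ne0$ is thin by \eqref{eq:thin}. Hence the weight of $D$ has order $2$, and $D^*=D$. Also $q_{y_2}=q_x$, as both come from the central involution of the same group $\mathrm{SL}_2$. So neither $y$ nor $y'$ commutes with $D$.

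Pass to the loop algebra of a generic element of $D$. It has rank $\dim D\ge2$, all roots are free, and $\gamma=-1$ on $X$. The elements $y,y'$ give lines $e,e'$ of the same $\bU$-degree. Their weights satisfy $\beta\equiv\beta'\pmod{2X}$, and $\beta'\ne\pm\beta$ by Theorem \ref{th:separate}. By inspection of the root systems, such roots are orthogonal and $\frac12(\beta\pm\beta')$ are roots. Take a line $p$ of weight $\frac12(\beta'-\beta)$. Then $[p,e]$ and $[\gamma p,e']$ are lines of the same weight and $\bU$-degree, so they coincide. Since $p$ and $\gamma p$ come from the same component, \eqref{eq:back} and \eqref{eq:inverse} show that $y$ and $y'$ lie in the same component, a contradiction.

\emph{Case 2: $V_2(x)=0$.} Let $L_{a,b}$ be the common eigenspaces of $x$ and $x'$. Call \emph{long} the nonzero homogeneous elements of $V_1(x)\cap V_1(x')$. They are thin and conjugate to $x$. They generate $K_+\oplus K_-$, where $K_\pm$ is generated by $L_{1,\pm1}$ and $L_{-1,\mp1}$. Now $L_{1,\pm1}$ is the top term of the $\ZZ$-grading defined by $x\pm x'$, so it is irreducible under the term of degree $0$. Hence $K_\pm$ is simple.

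By Lemma \ref{le:roots}, some root vanishes on neither of $x\pm x'$. As $x$ and $x'$ are conjugate, there is then a homogeneous $0\ne p\in V_1(x)$ commuting with $x'$. Its weight $g$ satisfies $2g\ne0$, since otherwise $q_p$ would separate $x$ from $x'$. Since $x\in K_+\oplus K_-$, $p$ fails to commute with some long $l$. Then $l'=(\ad p)^2l$ is long, and its weight differs from that of $l$ by $2g$.

Each $q_u$, with $u$ long, is an involution, so it takes the same value on $l$ and $l'$. Thus $l$ and $l'$ commute with the same long elements, and $q_l=q_{l'}$ on $K_+\oplus K_-$. The projections $l_\pm$ and $l'_\pm$ therefore have the same centralizer in $K_\pm$. This is the term of degree $0$ of a $3$-grading, so its center has dimension one. Hence $l'$ lies in $\CC l_++\CC l_-=\CC l+\CC[x,[x',l]]$, and $2g=0$, a contradiction.
\end{proof}

This proves Theorem \ref{th:gs} for simple $L$.

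\subsection{The general case}
Let $L$ have simple ideals $K_1,\dots,K_n$, $n\geq2$, and centroid $R=\CC^n$. Then $L_0\ne T$, because root vectors cannot be homogeneous.

\emph{Suppose some homogeneous element has rank $\ge2$.} The centroid of $\hL$ is $\bU$-graded, and $R$ is its fixed subalgebra, so $R$ is graded too. Let $0\ne c\in R$ be homogeneous. By Theorem \ref{th:separate}, $c$ takes lines into lines, so $cy$ is homogeneous whenever $y[\lambda]$ is a line. Taking brackets, we see that $L$ is spanned by homogeneous elements with homogeneous image under $c$. So $cL$ is a graded ideal and $c$ is invertible. Also, the nonzero subspaces $A\cap c^{-1}B$, for $A,B\in\Gamma$, form a grading that refines $\Gamma$. Therefore $c$ permutes $\Gamma$.

Thus $R$ has a homogeneous basis which, modulo scalars, is a group acting freely on $\Gamma$. The projection on $K_1$ is injective on each component, and the images form a grading $\overline\Gamma$ on $K_1$, with one component for each orbit. Any refinement of $\overline\Gamma$ lifts to $\Gamma$, so $\overline\Gamma$ is fine, and hence a group-grading. A component of $\Gamma$ is determined by its image and its $\bU$-degree, so $\Gamma$ is a group-grading.

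\emph{Suppose all homogeneous $x\in L_0\setminus T$ have rank one.} Then the projection of each $\tT$ on each simple ideal of $\tL$ has dimension one. We will identify $L$ with $K_1\otimes R$ in such a way that each component is spanned by some $v\otimes c$, where $c\in R^\times$ and $v$ is homogeneous for a fixed group-grading on $K_1$ with one-dimensional components. The degrees $(\deg v,\CC^\times c)$ then show that $\Gamma$ is a group-grading.

If $T\ne0$, then $\dim T=1$, and $L_0$ and $T$ have the same projection on each $K_a$. So $K_a\cong\frsl_2$. Identify $L$ with $\frsl_2\otimes R$ by means of a homogeneous $\frsl_2$-triple. The root space decomposition of $\frsl_2$ has the required property.

Let $T=0$, and write $x_a$ for the projection of $x$ on $K_a$. If $x\in S\in\Gamma$, then $S$ commutes with $\bar x$, hence with $x$, so $Sz^{-1}\subseteq\tT$. Therefore $\dim S=1$, and also $\bar x_a\in\CC x_a$. For homogeneous $x,y$, Proposition \ref{pr:dual}(3) now shows that $x_a$ is an eigenvector of $(\ad y_a)^2$. So Lemma \ref{le:sl2} applies to $x_a,y_a$ whenever $[x,y]\ne0$, and it gives $V_2(x_a)=0$. By graded-simplicity, all the $x_a$, suitably scaled, are conjugate under inner automorphisms to one minuscule coweight, which is conjugate to its negative.

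The type of $K_a$ is not $E_7$. Otherwise, a graded Cartan subalgebra gives commuting homogeneous $x,x'$ with $x_a,x'_a$ not proportional. Their centralizers differ, so some homogeneous $p$ commutes with $x'$ but not with $x$. Then $q_{p_a}$ shows that $x_a\perp x'_a$. But no two minuscule coweights of $E_7$ are orthogonal.

In the remaining cases $K_a$ has an irreducible module $M_a$, natural or (half-)spin, on which the $x_a$ have eigenvalues $\pm\frac12$. There $x_a$ and $y_a$ commute if $[x,y]=0$, and anticommute otherwise. This defines an alternating form on $\FF_2^\Gamma$, independent of $a$. Let $G$ be the quotient by its radical. By Schur's lemma, $\End(M_a)$ is the twisted group algebra of $G$ with this commutation form. So there are $G$-graded isomorphisms $\End(M_1)\to\End(M_a)$. They take each $\CC x_1$ to $\CC x_a$, and hence restrict to isomorphisms $K_1\to K_a$. This is the required identification, and Theorem \ref{th:gs} is proved. \qed

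\section{Gradings on semisimple Lie algebras}

\subsection{Structure}
We need two results on graded-simple gradings that are not necessarily fine.

\begin{proposition}\label{pr:general}
Let $(K,\Gamma)$ be semisimple and graded-simple.
\begin{enumerate}
\item Each component is paired by $\kappa$ with just one component. In particular, cancellation holds.
\item If $a\in K$ and $\ad a$ is monomial, then $a$ is homogeneous.
\item If $0\ne[B,A]\subseteq A$ for components $A$ and $B$, then $B$ preserves every component.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a maximal toral subalgebra preserving all components. Refine $\Gamma$ by its weight spaces, and then to a fine grading, whose torus is $T$. By Theorem \ref{th:gs} this is a group-grading $K=\bigoplus K_s$, and the simple ideals of $K$ are isomorphic. Write $s\sim t$ if $K_s$ and $K_t$ lie in the same component of $\Gamma$. By Proposition \ref{pr:dual}, the brackets $[K_u,K_s]$, $[K_{-u},K_{u+s}]$ and $[K_{-u},K_{-s}]$ vanish together.

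(1) Let $\Omega=\sum\ad x_i\otimes\ad x^i$, for dual bases of $K$. By the last remark, $\Omega$ preserves both $\bigoplus_{s\sim t}K_s\otimes K_{-t}$ and $\bigoplus_{s\not\sim t}K_s\otimes K_{-t}$. So does the projection $P$ onto the eigenspace of its largest eigenvalue. This eigenspace is spanned by the tensors $e\otimes e$, with $e$ in the minimal nilpotent orbit of a simple ideal. Such an orbit is irreducible and spans the ideal. So for nonzero $x\in K_s$ and $y\in K_{-t}$ we have $\kappa(x,e)\kappa(y,e)\ne0$ for some $e$, and
\[
P(x\otimes y)=P(y\otimes x)\ne0.
\]
Hence $s\sim t$ implies $-t\sim-s$, which is (1).

(2) Suppose $a$ has nonzero parts $a_1,a_2$ in different components. Let $b_i\in K_{s_i}$ be a nonzero part of $a_i$. Let $b_2'=\bar b_2$ if $b_2$ centralizes $T$, and let $b_2'$ span $K_{-s_2}$ otherwise. Since $\Omega(b_1\otimes b_2')\ne0$, there is $u$ with $[K_u,b_1]\ne0\ne[K_{-u},b_2']$, and then $[K_u,b_2]\ne0$. For generic $v\in K_u$, the elements $[v,a_1]$ and $[v,a_2]$ are nonzero. By cancellation, $[v,a]$ is not homogeneous, a contradiction.

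(3) Call $s$ isotropic if $[T,K_s]\ne0$. Let $[K_u,K_s]\ne0$. We claim that $u+s\sim s$ if and only if $T\neq0$ and $u\sim0$, which proves (3). If $s$ is isotropic, this follows by taking brackets with $K_{-s}$ or with $K_s$. If $u+s$ is isotropic, apply this to $(-u,u+s)$ and use (1). In the remaining case $K_u$ centralizes $T$. Either condition then gives a generic element of $K_u$ order $1$ for $\Gamma$. By maximality this element lies in $T$, contradicting $[K_u,K_s]\ne0$.
\end{proof}

\begin{lemma}\label{le:partial}
Let $K$ be semisimple and graded-simple, and let $\varphi$ be a linear map from $K$ to a Lie algebra. If $\varphi[x,y]=[\varphi x,\varphi y]$ for all homogeneous $x,y$ with $[x,y]\ne0$, then $\varphi$ is a homomorphism.
\end{lemma}

\begin{proof}
We may assume that the grading is fine. We show that $\varphi$ intertwines $\ad x$ and $\ad\varphi x$ for each homogeneous $x\ne0$.

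If $x\in K_0$, this is clear on $K^1$. If $y,y'\in K^1$ are homogeneous and $[y,y']^0\ne0$, all the $f_i$ in \eqref{eq:fi} are nonzero. So $\varphi f_i=\sum(a/b)^i[\varphi y_a,\varphi y'_b]$ for all $i$. Hence $\varphi([y,y']^0)=\sum[\varphi y_a,\varphi y'_{-a}]$, which commutes with $\varphi x$.

Otherwise $x=e$ belongs to a homogeneous $\frsl_2$-triple $(e,h,f)$, on which $\varphi$ is a homomorphism. The sum $K'$ of the nontrivial irreducible submodules of $K$ is a sum of irreducible submodules $V$ with homogeneous weight vectors. If $v\in V$ is the highest one, the hypothesis gives $[\varphi f,[\varphi e,\varphi v]]=0$, so $[\varphi e,\varphi v]=0$. The same applies to the lowest one, so $\varphi$ is equivariant on $V$. Since $K=K'+[K',K']$, the invariants of $K$ are spanned by the nonzero images $\sum\pm[v_i,v'_{-i}]$ of invariants in products $V\otimes V'$. Each term of such a sum has nonzero invariant part, so it is nonzero. Hence $\varphi$ takes the sum to $\sum\pm[\varphi v_i,\varphi v'_{-i}]$, which is invariant.
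\end{proof}

\begin{theorem}\label{th:structure}
Let $\Gamma$ be any grading on a semisimple Lie algebra $L$. Then $L=S_1\oplus\cdots\oplus S_n$ as a vector space, where each $S_p$ is a graded subalgebra, semisimple and graded-simple, and each $S_1\oplus\cdots\oplus S_p$ is an ideal. There are fine group-gradings on the $S_p$, making them loop algebras of simple Lie algebras, such that each component of $\Gamma$ is a sum of components of these group-gradings.
\end{theorem}

\begin{proof}
The last assertion follows from the first one and Theorem \ref{th:gs}. For the first, it suffices to show that a graded ideal $I$, with $L/I$ graded-simple, has a complement which is a graded subalgebra. If $K\subseteq I$ is a minimal graded ideal, induction gives a complement of $I/K$ in $L/K$. Passing to its preimage, we may assume $I=K$.

Write $L=K\oplus K'$, a sum of ideals. If $K'$ contains a nonzero homogeneous element, this generates $K'$, which is then graded. Suppose it does not. The projection on $K$ is monomial by Proposition \ref{pr:general}(2). So it preserves any component that meets $K$, and such a component lies in $K$. The remaining components span a complement of $K$, which is the image of a linear section $\iota:L/K\to L$. If $x,y\in L/K$ are homogeneous and $[x,y]\ne0$, then $[\iota x,\iota y]$ is homogeneous and not in $K$, so it equals $\iota[x,y]$. By Lemma \ref{le:partial}, $\iota$ is a homomorphism.
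\end{proof}

Let $K_p$ be the ideal complementary to $S_1\oplus\cdots\oplus S_{p-1}$ in $S_1\oplus\cdots\oplus S_p$. Then $S_p$ is the graph of a homomorphism $K_p\to K_1\oplus\cdots\oplus K_{p-1}$.

\begin{corollary}\label{co:products}
A fine grading on a semisimple Lie algebra $L$ is a product of fine group-gradings on graded-simple ideals if and only if each component is paired by $\kappa$ with just one component. This holds for all fine gradings on $L$ if and only if no simple ideal of $L$ embeds in another one.
\end{corollary}

\begin{proof}
Products of group-gradings have the stated property. Conversely, it implies that the orthogonal complement of a graded ideal is graded, so \cite[Proposition 5.1]{CE} and Theorem \ref{th:gs} apply. If there are no embeddings, all the $S_p$ are ideals. If $\varphi:K\to K'$ is an embedding, its graph and the simple ideals other than $K$ form a grading. In any refinement, $K^\perp$ is graded but $K$ is not.
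\end{proof}

\subsection{Fine gradings up to equivalence}

\begin{df}
Let $L=\bigoplus K_p$ be a direct sum of ideals with graded-simple gradings $\Gamma_p$. Suppose that some of the $K_q$, the \emph{targets}, are simple and come with a nonzero monomial homomorphism $\varphi_q:K_{p(q)}\to K_q$, where $K_{p(q)}$ is simple and is not a target. The \emph{semidirect product grading} consists of the subspaces
\[
\Bigl\{x+\sum_{q:\,p(q)=p}\varphi_q(x)\ \Big|\ x\in A\Bigr\},\qquad A\in\Gamma_p.
\]
\end{df}

\begin{theorem}\label{th:finite}
For a semisimple Lie algebra $L$, the following are equivalent:
\begin{enumerate}
\item $L$ has finitely many fine gradings, up to equivalence.
\item $L$ has finitely many gradings, up to equivalence.
\item For each simple ideal of $L$, at most one other simple ideal embeds in it.
\end{enumerate}
In this case the fine gradings on $L$ are exactly the semidirect product gradings such that:
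\begin{itemize}
\item if $K_p$ is not a target, $\Gamma_p$ is a fine group-grading;
\item if $K_q$ is a target, $\Gamma_q$ has no proper refinement for which $\varphi_q$ is monomial.
\end{itemize}
\end{theorem}

\begin{proof}
Every grading has a fine refinement and finitely many coarsenings, so (1) and (2) are equivalent.

Suppose $K_1,K_2,K$ are distinct simple ideals with embeddings $\varphi_i:K_i\to K$. Take the root space decompositions of the graphs of $\varphi_1$ and $\varphi_2$, and take each simple ideal other than $K_1$ and $K_2$ as one more component. This is a grading. Let $h,h'$ run over the middle terms of the $\frsl_2$-triples whose outer terms span components. The finite set of numbers $\kappa(h,h')$ is invariant under equivalence, and it contains $\kappa(\varphi_1h_1,\varphi_2h_2)$ for coroots $h_i\in K_i$. This number takes infinitely many values when $\varphi_2$ is composed with inner automorphisms. So (2) fails.

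Assume (3), and let $\Gamma$ be fine, with $S_p$ and $K_p$ as above. The simple ideals of each $K_p$ are isomorphic. Suppose $S_p$ has nonzero projection on $K_q$, $q<p$. Then (3) forces $K_p$ and $K_q$ to be simple, $p$ to be determined by $q$, and $S_q=K_q$. Hence the subspaces $A\cap S_p\ne0$, $A\in\Gamma$, form a grading, which must be $\Gamma$. By Proposition \ref{pr:general}(2), $\Gamma$ is a semidirect product grading. For the same reason, the refinements of a semidirect product grading are those obtained by refining the $\Gamma_p$ while keeping the $\varphi_q$ monomial. With Theorem \ref{th:gs}, this gives the description of the fine gradings.

Each $\Gamma_p$ is a coarsening of a fine group-grading, and there are finitely many of these up to equivalence \cite{CE,EK,Yu}. It remains to see that, once the $\Gamma_p$ are fixed, there are finitely many $\varphi_q$ modulo the group $G$ of automorphisms of $K_q$ that preserve every component. We use Richardson's tangent space argument \cite{Ric}. Fix a map $f:\Gamma_{p(q)}\to\Gamma_q$, and consider the variety of homomorphisms $\varphi$ with $\varphi(A)\subseteq f(A)$ for all $A$. By Whitehead's lemma, a tangent vector at $\varphi$ has the form $x\mapsto[a,\varphi x]$, with $[a,\varphi(A)]\subseteq f(A)$. By cancellation, each homogeneous part of $a$ either centralizes the image of $\varphi$ or takes some $f(A)$ nontrivially into itself. In the second case it lies in the Lie algebra of $G$, by Proposition \ref{pr:general}(3). So all $G$-orbits are open, and there are finitely many.
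\end{proof}

We finish with the two smallest cases.

\begin{example}
Let $K$ be simple. By Theorem \ref{th:finite}, the fine gradings on $K\times K$ are, up to equivalence:
\begin{itemize}
\item the products of two fine group-gradings on $K$;
\item the fine group-gradings for which $K\times K$ is graded-simple;
\item for each fine group-grading $\Gamma$ on $K$, the grading with components $\{(x,x):x\in A\}$ and $0\times A$, for $A\in\Gamma$.
\end{itemize}
The three families are distinguished by the number of graded simple ideals. The algebra $\frsl_2$ has two fine group-gradings, and the second family then has three members \cite[Example 5.10]{CE}. So $\frsl_2\times\frsl_2$ has exactly $3+3+2=8$ fine gradings up to equivalence, one of which is \eqref{eq:six}.
\end{example}

\begin{example}
Let $\psi$ be an automorphism of $\frsl_2$ such that $H$ and $\psi H$ generate $\frsl_2$. Consider the grading on $\frsl_2\times\frsl_2\times\frsl_2$ with components
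\[
\CC(v,0,v),\quad\CC(0,v,\psi v)\quad(v=E,H,F),\qquad0\times0\times\frsl_2.
\]
In any refinement, $H$ and $\psi H$ are homogeneous elements of order $1$ in the third ideal, by Propositions \ref{pr:general}(2) and \ref{pr:order}. So they preserve its components, which are then ideals. Hence the grading is fine. As in the proof of Theorem \ref{th:finite}, each equivalence class accounts for finitely many values of $\kappa(H,\psi H)$. We obtain uncountably many pairwise nonequivalent fine gradings.
\end{example}

\end{document}
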